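\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\C}{\mathscr C}
\newcommand{\K}{\mathscr K}
\newcommand{\LL}{\mathscr L}
\newcommand{\V}{\mathscr V}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Bone}{\mathbf{Bicat}_{\mathbf 1}}
\newcommand{\Btwo}{\mathbf{Bicat}_{\mathbf 2}}
\newcommand{\VCat}{\V\textnormal{-}\Cat}
\newcommand{\nCat}[1]{#1\textnormal{-}\Cat}
\newcommand{\two}{\mathbf 2}
\newcommand{\Iso}{\mathbf{Iso}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\To}{\Rightarrow}
\newcommand{\ob}{\operatorname{ob}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{predefinition}[theorem]{Definition}
\newenvironment{definition}{\begin{predefinition}\rm}{\end{predefinition}}
\newcommand{\proof}{\noindent{\sc Proof:} }
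\newcommand{\done}{~\hfill$\Box$\vskip 10pt}

\title{The uniqueness of icons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lack made bicategories and lax functors into a 2-category by introducing icons. We show that this could hardly have been done in any other way. Of all the 2-categories with this underlying category, exactly five have powers and copowers by the arrow category. Their 2-cells are the icons, the reversed icons, the invertible icons, the identities alone, or one for each parallel pair. If only copowers are assumed, a single non-invertible 2-cell between monads forces the 2-cells to be the icons or the reversed icons.

We also solve the corresponding problem for strict $n$-categories and strict functors in every dimension. There are $2,6,13,32,72,\ldots$ such 2-categories for $n=0,1,2,3,4,\ldots$, and continuum many for $n=\omega$, and we describe them all.
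\end{abstract}

\section{Introduction}

Any category can be made into a 2-category for trivial reasons. We may allow only identity 2-cells, giving the \emph{discrete} structure, or put exactly one 2-cell between each parallel pair, giving the \emph{chaotic} one. For the category $\Bone$ of small bicategories and lax functors it is not obvious that there is any interesting structure, since the usual kinds of transformation cannot be whiskered by lax functors. The main theorem of Lack's paper \cite{icons} is that there is one. An \emph{icon} between lax functors $F$ and $G$ which agree on objects is a natural family of 2-cells $Ff\to Gf$, compatible with the constraints for composition and identities, and icons are the 2-cells of a 2-category $\Btwo$.

We ask whether there was any choice in the matter. By an \emph{enrichment} of a category $\C$ we mean a 2-category whose underlying category is $\C$. We identify two enrichments when there is an isomorphism between them which is the identity on $\C$. Nothing is assumed about the nature of the 2-cells. We ask only that they be representable, in the way that homotopies are represented by cylinders or by path spaces. An enrichment \emph{has cylinders} if it has copowers by the arrow category $\two$, it \emph{has path objects} if it has powers by $\two$, and it is \emph{closed} if it has both. The 2-category $\Btwo$ is closed, and we prove the following.

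\paragraph{Cylinders and one non-invertible 2-cell force icons.}
A lax functor out of the terminal bicategory is a monad. If an enrichment of $\Bone$ has cylinders, and has a non-invertible 2-cell between some pair of monads, then it is $\Btwo$ or its reversal $\Btwo^{\co}$ (Theorem~\ref{thm:unique}). It follows that $\Btwo$, including the direction of its 2-cells, can be recovered from the mere category $\Bone$.

\paragraph{There are exactly five closed enrichments.}
They are $\Btwo$, $\Btwo^{\co}$, the sub-2-category of invertible icons, the discrete one and the chaotic one (Theorem~\ref{thm:five}).

\paragraph{For strict functors there is a complete list in every dimension.}
The closed enrichments of $\nCat{n}$, for $0\le n\le\omega$, correspond to certain words in five letters (Theorem~\ref{thm:words}). Strict transformations and iterated icons occur among them, but so do mixed notions, which have components in several non-adjacent dimensions. The case $n=1$ is used in the proof of the previous result.

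\paragraph{Neither half of closedness is enough by itself.}
One would like to know that icons and their reversals are the only non-invertible 2-cells admitting cylinders, or the only ones admitting path objects. Section~\ref{sect:alt} shows that both statements are false. It also shows that no representability is needed if the 2-cells are known in advance to be oplax natural transformations.

\medskip

Icons first served to construct 2-nerves \cite{2-nerve}. They have since been extended to tricategories by Garner and Gurski \cite{GG}, and to weakly enriched categories by Cheng and Gurski \cite{CG}; for recent uses see \cite{CC} and, in the $\infty$-categorical setting, \cite{BB}. These works construct particular totalities, and we know of no earlier classification of the possible ones. Lack did characterize icons as the ``costrict'' transformations \cite[Theorem~5.1]{icons}, but that result compares them only with other oplax natural transformations, and concerns strict 2-functors.

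The closest precedent is the theorem of Foltz, Kelly and Lair \cite{FKL} that $\Cat$ has just two biclosed monoidal structures, whose cocategorical method was developed further by Bourke and Gurski \cite{BG}. Warren \cite{Warren} characterized the intervals in a symmetric monoidal closed category which induce a finitely bicomplete 2-category. We borrow Lumsdaine's observation on cocategories \cite{Lumsdaine}, and the folding argument for double categories with connections, due to Spencer and to Brown and Mosa \cite{BM}.

We do not classify the enrichments of $\Bone$ with cylinders in which all 2-cells between monads are invertible. Nor do we treat the category of bicategories and homomorphisms.

\section{Preliminaries on cylinders}

Let $\K$ be an enrichment of $\C$. A cylinder on $A$ is a 2-cell $\lambda\colon i_0\To i_1\colon A\to IA$ inducing isomorphisms $\K(IA,B)\cong\K(A,B)^{\two}$. Thus maps out of $IA$ \emph{classify} 2-cells, and 2-cells between such maps correspond to commutative squares of 2-cells. We write $r\colon IA\to A$ for the map classifying the identity 2-cell of $1_A$, and we put $J=I1$. Dually, a path object is a universal 2-cell $\rho\colon s\To t\colon PB\to B$, and $d\colon B\to PB$ classifies the identity. We write $\circ$ for vertical composition.

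We use two standard facts (compare \cite[\S3.8]{Kelly}). If $\K$ has cylinders, then limits in $\C$ are 2-categorical limits. If $\K$ has path objects, then any object representing the \emph{set} of 2-cells with domain $A$ is a cylinder on $A$.

The squares $(1,\lambda)$ and $(\lambda,1)$ give 2-cells $i_0r\To1\To i_1r$. These are the counit of an adjunction $i_0\dashv r$ with identity unit, and the unit of an adjunction $r\dashv i_1$ with identity counit. Hence:

\begin{lemma}\label{lem:rigid}
For $F\colon X\to A$ and $H\colon X\to IA$, whiskering by $r$ gives bijections from 2-cells $i_0F\To H$ to 2-cells $F\To rH$, and from 2-cells $H\To i_1F$ to 2-cells $rH\To F$. In particular $\lambda F$ is the only 2-cell $i_0F\To i_1F$ which $r$ sends to an identity, and $1_{IA}$ is the only endomorphism of $IA$ commuting with $i_0$, $i_1$ and $r$.

Dually, there is a 2-cell $ds\To1$, and $F\rho$ is the only 2-cell $Fs\To Ft$ whose restriction along $d$ is an identity.
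\end{lemma}

Write $\K\le\K'$ if there is a 2-functor $\K\to\K'$ which is the identity on $\C$.

\begin{lemma}\label{lem:compare}
Let $\K$ and $\K'$ be enrichments of $\C$, and suppose that $\K$ has cylinders.
\begin{enumerate}[(a)]
\item Any assignment $\Phi$ of a $\K'$-2-cell $F\To G$ to each $\K$-2-cell $F\To G$ which preserves whiskering and identities is a 2-functor. There is at most one such assignment.
\item Suppose that $\K'$ also has cylinders. If $\K\le\K'\le\K$, or if for each $A$ there is an isomorphism $IA\cong I'A$ commuting with $i_0,i_1,r$, then $\K=\K'$.
\item Suppose that $\K'$ has cylinders of the form $A\times W$, with $r$ the projection and $i_0,i_1$ induced by points $w_0,w_1\colon1\to W$. If $\K$ has a 2-cell $w_0\To w_1$, then $\K'\le\K$.
\end{enumerate}
The duals of (a) and (b) hold for path objects.
\end{lemma}

\proof
(a) Given composable $\alpha$ and $\beta$, the square $(1,\beta)$ is a 2-cell $\theta$ from the classifying map of $\alpha$ to that of $\beta\circ\alpha$. Interchange in $\K'$ for $\Phi\lambda$ and $\Phi\theta$ says that $\Phi\beta\circ\Phi\alpha=\Phi(\beta\circ\alpha)$. So $\Phi$ is a 2-functor, and preserves the adjunction $i_0\dashv r$. Therefore $\Phi\lambda$ is the unique $\K'$-2-cell $i_0\To i_1$ which $r$ sends to the identity, and this determines $\Phi$.

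(b) The first case follows from (a). In the second, the isomorphisms give a bijection on 2-cells preserving identities and whiskering at the codomain. It preserves whiskering at the domain by Lemma~\ref{lem:rigid}, so (a) applies.

(c) The given 2-cell induces a $\K$-2-cell $i_0\To i_1\colon A\to A\times W$. Whisker this by classifying maps, and apply (a).
\done

In all our categories the chaotic enrichment is closed, with cylinders $A+A=A\times(1+1)$ and path objects $B\times B$. Every enrichment maps to it. So an enrichment with cylinders is chaotic as soon as it has a 2-cell between the two points of $1+1$.

The next lemma is Lumsdaine's argument \cite{Lumsdaine}, arranged so that no colimits are needed in $\C$.

\begin{lemma}\label{lem:surj}
Let $U\colon\C\to\Set$ be a functor. Suppose that for non-empty sets $Z$ there are objects $EZ$ with $\C(A,EZ)\cong\Set(UA,Z)$, naturally in $A$ and $Z$. If $\K$ has cylinders, then $Ui_0$ and $Ui_1$ are jointly surjective.
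\end{lemma}

\proof
We may suppose $UIA$ non-empty. Let $Z$ consist of two copies of $UIA$, with $Ui_1$ in the first glued to $Ui_0$ in the second. The two inclusions classify composable 2-cells with codomain $EZ$, and their composite is classified by some $\Delta\colon UIA\to Z$. By the unit laws, $\pi_1=(1,U(i_1r))$ and $\pi_2=(U(i_0r),1)$ are both retractions of $\Delta$. If $\Delta x$ is in the first copy then $x=\pi_2\Delta x$ is in the image of $Ui_0$. Otherwise $x=\pi_1\Delta x$ is in the image of $Ui_1$.
\done

For $n$-categories this applies with $U$ the set of objects, and $EZ$ the chaotic $n$-category on $Z$ (just $Z$, if $n=0$). So $J$ has at most two objects. If it has only one, then $i_0=i_1$, so $\lambda$ is an identity by Lemma~\ref{lem:rigid}, and $J=1$. This happens exactly when every 2-cell with domain $1$ is an identity, and we then call the enrichment \emph{flat}.

In a closed enrichment of $\Set$, the functor $I$ is a left adjoint and so preserves coproducts. Thus $\Set$ has just two closed enrichments, the discrete and the chaotic.

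\section{Strict $n$-categories}

Let $\V$ be the category of strict $m$-categories, where $0\le m\le\omega$. We describe the closed enrichments of $\VCat$ in terms of those of $\V$. For $X\in\V$, let $SX$ be the $\V$-category with objects $0,1$, with $SX(0,1)=X$ and $SX(1,0)=\emptyset$, and with terminal endo-homs. We write $\Iso$ for the free-living isomorphism.

\subsection{The constructions}

Let $\LL$ be a closed enrichment of $\V$, with cylinders $I'$ and path objects $P'$. Each $\LL(X,-)\colon\V\to\Cat$ preserves products. So a $\V$-category $B$ gives a 2-category $B_X$ with the same objects, and with hom-categories $\LL(X,B(x,y))$.

Our oplax natural transformations have constraints $\alpha_f\colon\alpha_b\cdot Ff\To Gf\cdot\alpha_a$. As in \cite{icons}, we write (ON0), (ON1) and (ON2) for their compatibility with 2-cells, composites and identities.

\begin{definition}
An \emph{$\LL$-transformation} between $\V$-functors $F,G\colon A\to B$ consists of arrows $\alpha_a\colon Fa\to Ga$ in the underlying category of $B$, together with oplax natural transformations $F_X\To G_X$ which have these components and are natural in $X$.
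\end{definition}

By the Yoneda lemma, the constraints amount to one $\LL$-2-cell between maps $A(a,b)\to B(Fa,Gb)$ for each pair $a,b$, subject to (ON1) and (ON2). Vertical composition and whiskering are inherited from oplax natural transformations between 2-functors.

Write $[\bullet,\LL]$ for the class of $\LL$-transformations with identity components; these are the $\LL$-enriched icons of \cite{CG}. Write $[\cong,\LL]$ for those with invertible components, and $[\to,\LL]$ for all of them. Let $[\leftarrow,\LL]$ be the conjugate of $[\to,\LL]$ by the automorphism of $\VCat$ which takes opposites.

\begin{proposition}\label{prop:exist}
For every closed $\LL$, the class $[\bullet,\LL]$ is a closed enrichment of $\VCat$. If $\LL$ is flat, so are $[\to,\LL]$, $[\leftarrow,\LL]$ and $[\cong,\LL]$.
\end{proposition}

\proof
We may ignore $[\leftarrow,\LL]$. Let $\alpha\colon F\To G$ and $\beta$ be horizontally composable. The constraint of $\beta$ at $\alpha_a$ is an identity. This follows from (ON2) if $\alpha_a$ is an identity, and otherwise from flatness, since the constraint comes from an $\LL$-2-cell with domain $1$. So the two sides of the interchange law have the same components. By (ON1), the constraints of $\beta$ at $\alpha_b\cdot Ff$ and $Gf\cdot\alpha_a$ are whiskerings of those at $Ff$ and $Gf$. Now (ON0) for $\beta$ at $\alpha_f$ says that the two sides have the same constraint at $f$.

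Let $PB$ have as objects the arrows $p\colon x\to y$ of $B$ which are permitted as components. For the hom from $p$ to $p'\colon x'\to y'$ take the comma object in $\LL$ of
$$B(x,x')\longrightarrow B(x,y')\longleftarrow B(y,y').$$
A map from $X$ into this hom is a triple $(u,v,\zeta\colon p'u\To vp)$ in $B_X$, and we compose triples by pasting. Then $\V$-functors $A\to PB$ are exactly the transformations in the given class.

Consider a 2-cell between two such $\V$-functors $\alpha$ and $\alpha'$. Its components are commutative squares with permitted sides, again by flatness or because they are identities. Its constraints are pairs of 2-cells in $B_X$. So it gives two transformations $\sigma$ and $\tau$ in the class, and the condition that each pair be a 2-cell of the comma object says that $\alpha'\circ\sigma=\tau\circ\alpha$. Hence $PB$ is a path object.

Finally, a transformation with domain $A$ consists of maps out of two copies of $A$, out of copies of $\two$, and out of the $SI'A(a,b)$, subject to equations and possibly to invertibility of the components. This is a small limit of representable functors, and $\VCat$ is cocomplete. So cylinders exist.
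\done

\subsection{There are no others}

\begin{theorem}\label{thm:step}
Every closed enrichment $\K$ of $\VCat$ is either chaotic, or is one of those in Proposition~\ref{prop:exist}. The type and the enrichment $\LL$ are uniquely determined, and $\K$ is flat exactly when its type is $\bullet$.
\end{theorem}

\proof
\emph{Step 1: finding $\LL$.}
Call a 2-cell of $\K$ \emph{special} if its restriction along every object $1\to A$ is an identity. Special 2-cells are classified by maps into the full subcategory $\bar PB$ of $PB$ on the objects $dx$. They are also classified by maps out of the pushout $\bar IA$ of $I(\ob A)\to IA$ along $r$. By Lemma~\ref{lem:surj}, $\bar IA$ has the same objects as $A$.

We claim that $M=\bar ISX$ has the form $SI'X$ for some $I'X\in\V$. Since $M$ maps to $SX$, we have $M(1,0)=\emptyset$. Form $W$ from $M$ by adding an object $0'$, with $W(0',0')=1$, and with $W(0',y)=M(0,y)$ and $W(y,0')=\emptyset$ for $y\in M$. There is a retraction $q\colon W\to M$, and an arrow $e\colon0'\to0$ which $q$ sends to the identity. The universal special 2-cell gives a map $X\to PW(d0,d1)$. Composing this with $de$ in $PW$, we get a special 2-cell classified by a map $M\to W$ which sends $0$ to $0'$ and is a section of $q$. So $M(0,0)$ is a retract of $1$, and is terminal. Dually $M(1,1)=1$, proving the claim.

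Define $\LL$ by taking as 2-cells $F\To G$ the special 2-cells $SF\To SG$. By the claim, both these 2-cells $X\to B(x,y)$ and maps $X\to PB(dx,dy)$ correspond to maps $I'X\to B(x,y)$. So $P'Y=PSY(d0,d1)$ classifies $\LL$-2-cells with codomain $Y$, and
$$PB(dx,dy)\cong P'B(x,y).$$
Applying this also with $PSY$ for $B$, we see that $\LL$-2-cells with codomain $P'Y$ are special 2-cells with codomain $PSY$. These are commutative squares of $\LL$-2-cells. Thus $P'Y$ is a path object, and $\LL$ is closed.

The composition maps of $\bar PB$ commute with $s$, $t$ and $d$. By Lemma~\ref{lem:rigid} they are obtained by applying $P'$ to the composition maps of $B$. So $\bar PB$ is the path object of $[\bullet,\LL]$, and the special 2-cells are the $\LL$-icons.

If $J$ has one object, all 2-cells are special, and $\K=[\bullet,\LL]$ by Lemma~\ref{lem:compare}. If $J$ has two objects $0,1$ and both homs between them are empty, then $J$ maps onto $1+1$ and $\K$ is chaotic. In the remaining case we may suppose, after conjugating by opposites, that there is an arrow $u\colon0\to1$ in $J$.

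\emph{Step 2: $\LL$ is flat.}
If not, $I'1$ has two objects, so any two points of $EZ$ are joined by an $\LL$-2-cell. By Lemma~\ref{lem:surj}, parallel $\LL$-2-cells with codomain $EZ$ are equal. Let $B$ be the one-object $\V$-category on the group object $E(\mathbb Z/2)$. Let $H,H'\colon J\to B$ be constant on $J(a,b)$, with values $0$ and $b-a$ respectively. Then there is an $\LL$-icon $H\To H'$, and so a special 2-cell. Interchange with $\lambda$ gives $H\lambda=H'\lambda$, and so $H=H'$. But they differ at $u$.

It follows that every arrow $dx\to dy$ in $PB$ is $d$ of an arrow of $B$, and so has the same image under $s$ and $t$.

\emph{Step 3: $J$ is $\two$ or $\Iso$.}
An object $p$ of $PB$ is a 2-cell $x\To y$ between objects of $B$, or equally a map $p\colon J\to B$. The squares $(1,p)$ and $(p,1)$ are classified by maps $p^-,p^+\colon J\to PB$. The first goes from $dx$ to $p$, with $sp^-$ constant and $tp^-=p$. The second goes from $p$ to $dy$, with $sp^+=p$ and $tp^+$ constant.

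Take $p=1_J$ and use the last sentence of Step 2. For an arrow $w\colon0\to0$, the arrow $p^-(w)$ has images $1$ and $w$, so $w=1$. Similarly $p^+$ shows that $1$ has no non-identity endomorphisms. For $w,w'\colon0\to1$, the arrow $p^+(w')p^-(w)$ has images $w'$ and $w$, so $w=w'$. For $w,w'\colon1\to0$ use $p^-(w)p^+(w')$. So the underlying category $J_0$ is $\two$ or $\Iso$. Every non-empty hom of $J$ has a point, so there are maps $J\to J_0\to J$ fixing the objects. Their composite is the identity by Lemma~\ref{lem:rigid}, and $J=J_0$.

The objects of $PB$ are therefore the arrows, or the isomorphisms, of $B$. From now on $p^\pm$ denotes the arrow $p^\pm(u)$ of $PB$.

\emph{Step 4: folding.}
Fix $X\in\V$, and call a map $\xi\colon X\to PB(p,p')$ a \emph{square}, with top $s\xi$ and bottom $t\xi$. Squares compose horizontally in $PB$, and vertically as 2-cells between maps $SX\to B$. The two compositions satisfy interchange, since vertical composition is given by a $\V$-functor $PB\times_BPB\to PB$. By Step 1, the squares whose sides have the form $dx$ are the 2-cells of $B_X$, with both their compositions. We have
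\begin{equation}\label{eq:comp}
p^+\cdot p^-=dp,\qquad p^+\circ p^-=1_p .
\end{equation}
Indeed, by naturality it is enough to check this for $B=J$, where $(s,t)$ is monic because maps into $J$ are determined on objects.

For $\xi$ with top $f$ and bottom $g$, and for $\zeta\colon p'f\To gp$ in $B_X$, put
$$\xi^\flat=p'^{+}\cdot\xi\cdot p^-\colon p'f\To gp,\qquad
\zeta^\sharp=(dg\cdot p^+)\circ\zeta\circ(p'^{-}\cdot df).$$
Consider the arrays
$$\begin{matrix}1&df&p'^{-}\\ p^-&\xi&p'^{+}\\ p^+&dg&1\end{matrix}
\qquad\quad
\begin{matrix}1&p'^{-}\cdot df&p'^{+}\\ 1&\zeta&1\\ p^-&dg\cdot p^+&1\end{matrix}
\qquad\quad
\begin{matrix}1&df&p'^{-}&\xi'&p''^{+}\\ p^-&\xi&p'^{+}&dg'&1\end{matrix}$$
where $\xi'$ goes from $p'$ to $p''$, with top $f'$ and bottom $g'$. Evaluate each array by rows and by columns, using \eqref{eq:comp}. The first gives $\xi^{\flat\sharp}=\xi$, the second gives $\zeta^{\sharp\flat}=\zeta$, and the third gives
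$$(\xi'\cdot\xi)^\flat=(g'\cdot\xi^\flat)\circ(\xi'^{\flat}\cdot f).$$
Also $1_p^\flat=dp$ and $(df)^\flat=df$, and everything is natural in $X$. So $\xi\mapsto(f,g,\xi^\flat)$ is an isomorphism from $PB$ to the path object of $[\to,\LL]$ or $[\cong,\LL]$, commuting with $s,t,d$. Now apply Lemma~\ref{lem:compare}.

For uniqueness, the type is read off from $J$, and the construction of Step 1 recovers $\LL$ from each of the enrichments built from it.
\done

\subsection{The list}

Give the chaotic enrichment the type $*$, and associate to it the chaotic $\LL$. Give the discrete enrichment of $\Set$ the type $\bullet$. Iterating Theorem~\ref{thm:step}, a closed enrichment of $\nCat{n}$ determines a word $w_0w_1\cdots$ of types, of length $n+1$ if $n$ is finite and of infinite length otherwise. Call a word in the letters $\bullet,\to,\leftarrow,\cong,*$ \emph{admissible} if each of $\to,\leftarrow,\cong$ is immediately followed by $\bullet$, and every letter after a $*$ is a $*$.

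\begin{theorem}\label{thm:words}
For $0\le n\le\omega$, the closed enrichments of $\nCat{n}$ are in bijection with the admissible words of the appropriate length. For finite $n$ their number $a_n$ is given by $a_{-1}=1$, $a_0=2$ and
$$a_n=1+a_{n-1}+3a_{n-2}.$$
For $n=\omega$ there are continuum many.
\end{theorem}

\proof
The finite case is immediate by induction. Let $w$ be an infinite admissible word. For each $k$ with $w_k\in\{\bullet,*\}$, let $\K_k$ be the enrichment with word $w_0\cdots w_k{*}{*}\cdots$, built in finitely many steps from the chaotic one. The constructions of Proposition~\ref{prop:exist} preserve $\le$, so the $\K_k$ form a decreasing chain. Let $\K_\infty$ be its limit, formed hom-category by hom-category. It has path objects $\lim P_kB$, since
$$\K_\infty(A,\lim\nolimits_kP_kB)=\lim\nolimits_j\lim\nolimits_k\K_j(A,P_kB)=\lim\nolimits_k\K_k(A,B)^{\two},$$
and it has cylinders $\operatorname{colim}I_kA$. A transformation relative to a limit of enrichments is a compatible family of transformations. So the constructions commute with these limits, and $\K_\infty$ has word $w$.

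Any closed $\K$ with word $w$ satisfies $\K\le\K_k$. The induced map $PB\to P_kB$ is bijective on objects, and on homs it is a pullback of the corresponding map one dimension down. By induction on $k$ it is bijective on cells of dimension at most $k$. Hence $PB\cong\lim P_kB$ and $\K=\K_\infty$.
\done

Thus $\Cat$ has six closed enrichments. Their 2-cells are the natural transformations, the reversed ones, the invertible ones, the identities, one for each pair of functors which agree on objects, and one for each parallel pair. Among the thirteen for $\nCat{2}$, the 2-natural transformations have word ${\to}{\bullet}{\bullet}$ and the icons have word ${\bullet}{\to}{\bullet}$. In $\nCat{3}$ the word ${\to}{\bullet}{\to}{\bullet}$ gives transformations which are strictly natural in 1-cells, but only oplax natural in 2-cells.

\section{Bicategories and lax functors}

A \emph{multicell} $(f_1,\ldots,f_n)\to g$ in a bicategory, where $n\ge0$, is a 2-cell from the composite of the string to $g$. Objects, 1-cells and multicells form a many-object multicategory, which we call a \emph{virtual bicategory}. We use the following standard facts \cite{Hermida,Leinster}.

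Lax functors are exactly the maps of virtual bicategories. A virtual bicategory comes from a bicategory, unique up to isomorphism in $\Bone$, when each string has a (strongly) universal multicell out of it. Every virtual bicategory $M$ embeds fully, as the strings of length one, in a 2-category $M^\dagger$ whose 1-cells are strings of 1-cells and whose 2-cells are strings of multicells. Every map from $M$ to a bicategory extends to a normal homomorphism out of $M^\dagger$.

In this language an icon $F\To G$ is a family $\alpha_f\colon Ff\to Gf$ with
$$\alpha_g\circ F\theta=G\theta\circ(\alpha_{f_1},\ldots,\alpha_{f_n})$$
for every multicell $\theta\colon(f_1,\ldots,f_n)\to g$.

Let $\Sigma\two$ be the one-object bicategory on the monoidal poset $(\{0<1\},\max)$, and let $\Sigma\Iso$ be the one-object bicategory whose hom-category is $\Iso$. Each contains exactly two monads, $0$ and $1$. We regard the ordinals $[1]$ and $[2]$ as locally discrete 2-categories. We call the generating arrow of $[1]$ $u$, and those of $[2]$ $f$ and $g$.

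\begin{proposition}\label{prop:closed}
The enrichment $\Btwo$ is closed, with cylinders $A\times\Sigma\two$. The enrichment by invertible icons is closed, with cylinders $A\times\Sigma\Iso$.
\end{proposition}

\proof
The path object $B^{\two}$ in $\Btwo$ has the objects of $B$ and hom-categories $B(x,y)^{\two}$. For invertible icons, keep only the invertible arrows as 1-cells.

A multicell of $A\times\Sigma\two$ is a multicell of $A$ with labels in $\{0,1\}$, no input label exceeding the output label. If the output label is $0$, it lies in the copy of $A$ labelled $0$. Otherwise it is uniquely a multicell of the copy labelled $1$, composed with cells $(h,0)\to(h,1)$. So a lax functor out of $A\times\Sigma\two$ is a pair $F,G$ with a family $\alpha_h$ satisfying the displayed equation. Passing to $\Sigma\Iso$ inverts the $\alpha_h$.
\done

For the rest of this section, $\K$ is an enrichment of $\Bone$ which has cylinders and is not chaotic. We write $h_j$ for $i_jh$.

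\begin{lemma}\label{lem:cells}
The 2-cells of $\K$ join only lax functors which agree on objects. The map $r\colon IA\to A$ is bijective on objects, and every 1-cell of $IA$ has the form $h_0$ or $h_1$.
\end{lemma}

\proof
Lemma~\ref{lem:surj} applies to the set of objects, using chaotic categories. It applies to the set of 1-cells, using one-object bicategories with chaotic hom-category. If $J$ had two objects it would have no 1-cells between them, so it would map onto $1+1$ and $\K$ would be chaotic. So $J$ has one object. Since every object of $A$ carries a monad, $i_0$ and $i_1$ agree on objects.
\done

The icon axioms now come for free.

\begin{lemma}\label{lem:free}
Suppose that to each 2-cell $\alpha\colon F\To G\colon A\to B$ of $\K$ there are assigned natural transformations $\hat\alpha\colon F_{a,b}\to G_{a,b}$, compatibly with whiskering and identities. Then each $\hat\alpha$ is an icon, and $\K\le\Btwo$.
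\end{lemma}

\proof
Families of natural transformations, subject to no axioms, are the 2-cells of an enrichment. By Lemma~\ref{lem:compare}(a) the assignment is a 2-functor, so $r\dashv i_1$ on each hom-category of $IA$. If $A$ is locally discrete, there is therefore at most one 2-cell from any 1-cell of $IA$ to $h_1$. So the icon axioms hold for $\hat\lambda$, and hence for every 2-cell with domain $A$. But every instance of the axiom for composites, or for identities, is obtained by restricting along a normal homomorphism out of $[2]$, or out of $1$.
\done

\begin{proposition}\label{prop:omega}
If $\K$ has a 2-cell $0\To1$ between the monads of $\Sigma\two$, then $\K=\Btwo$.
\end{proposition}

\proof
Lemma~\ref{lem:compare}(c) gives a 2-functor $\Psi\colon\Btwo\to\K$. We first show that it is bijective on 2-cells with domain $[1]$.

The given 2-cell yields a lax functor $I[1]\to\Sigma\two$ sending $h_j$ to $j$. So there is no multicell with an input $h_1$ and an output $h'_0$. The identity 1-cell of $I[1]$ at $a$ maps to $(1_a)_0$, and so equals it. A monad on an identity 1-cell has invertible unit, by the Eckmann--Hilton argument. So the unit constraints of $i_0$ are invertible.

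The composite of $u_0$ with $(1_1)_1$ must be $u_1$, so the unit of $i_1$ gives a 2-cell $u_0\to u_1$. At $1_a$, take the inverse of the unit of $i_0$ followed by the unit of $i_1$. These form an icon $i_0\To i_1$, since its axioms reduce to the unit laws. We now have maps in both directions between $I[1]$ and $[1]\times\Sigma\two$, commuting with $i_0,i_1,r$. They are mutually inverse by Lemma~\ref{lem:rigid}, which proves the bijectivity.

For a 1-cell $h$ of $A$, let $\bar h\colon[1]\to A$ be the normal homomorphism which picks it out. For a 2-cell $\alpha$ of $\K$, let $\hat\alpha_h$ be the component at $u$ of the icon $\Psi^{-1}(\alpha\bar h)$. This respects identities and whiskering at the codomain. A 2-cell $h\to h'$ gives an icon $\bar h\To\bar h'$, and interchange with $\alpha$ shows that $\hat\alpha$ is natural. For a lax functor $N$ into $A$, the unit constraints of $N$ give an icon $\overline{Nh}\To N\bar h$ whose component at $u$ is the identity. Interchange with $\alpha$ shows that $\widehat{\alpha N}_h=\hat\alpha_{Nh}$. So $\K\le\Btwo$ by Lemma~\ref{lem:free}, and Lemma~\ref{lem:compare}(b) applies.
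\done

It remains to produce this one 2-cell.

\begin{theorem}\label{thm:unique}
Let $\K$ be an enrichment of $\Bone$ with cylinders. If $\K$ has a non-invertible 2-cell between two monads, then $\K$ is $\Btwo$ or $\Btwo^{\co}$.
\end{theorem}

\proof
Certainly $\K$ is not chaotic. By Lemma~\ref{lem:cells}, $J$ is a monoidal category whose only objects are those underlying the monoids $i_0$ and $i_1$. Reversing 2-cells if necessary, we may suppose that $i_0$ is a monoid on the unit object $e$. Let $i_1$ be a monoid on $m$, with unit $\kappa\colon e\to m$ and multiplication $\mu$.

By Lemma~\ref{lem:rigid}, $i_0$ is initial and $i_1$ is terminal in $\K(1,J)$. Since $\lambda$ is not invertible, there is no 2-cell $i_1\To i_0$.

The endomorphisms of the unit of a monoidal category commute. So a monoid on an object isomorphic to the unit has invertible unit, and two idempotents on the unit with isomorphic splittings are equal.

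\emph{Step 1: $m\not\cong e$.}
Otherwise there is an isomorphism of monoids $\gamma\colon i_0\cong i_1$. Interchange the objects $e$ and $m$, if they are distinct, and conjugate multicells by $\gamma$ at $e$ and, if $m\ne e$, by $\gamma^{-1}$ at $m$. This gives an automorphism $T$ of $J$ in $\Bone$ with $Ti_0=i_1$. Applying $T$ to the 2-cell $i_0\To T^{-1}i_0$ gives a 2-cell $i_1\To i_0$, a contradiction.

\emph{Step 2: $e$ is not a retract of $m$.}
Suppose that it is. Precomposing the retraction with multiplication by the section, we get $\tau\colon m\to e$ with $\tau\kappa=1$. We show that $m$ is then also a retract of $e$. The composite retraction of $e$ onto itself has idempotent $1$, so this gives $m\cong e$, contrary to Step 1. Suppose, then, that $1_m$ does not factor through $e$. We write multicells in terms of variables, with juxtaposition for $\mu$.

Let $Q$ be the pushout of multicategories which glues $i_1$ in one copy of $J$ to $i_0$ in a second. Its objects are $0,1,2$, with $0,1$ in the first copy and $1,2$ in the second. The two copies classify composable 2-cells with codomain $Q^\dagger$. Their composite is classified by a map which takes $e$ to $0$ and $m$ to $2$, and so by a map $\Delta\colon J\to Q$. By the unit laws, $\pi_1=(1,i_1r)$ and $\pi_2=(i_0r,1)$ are retractions of $\Delta$.

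Let $\theta\colon(m,\ldots,m)\to m$ be a multicell. Write $\Delta\theta$ as a tree of multicells from the two copies, and consider the paths from the inputs to the root. If one of these passes through $0$ or $1$, apply $\pi_2$: we find that $\theta$ is a composite in which some input passes through $e$. If not, every vertex on these paths is in the second copy, and applying $\pi_1$ we find that
\begin{equation}\label{eq:word}
\theta(x_1,\ldots,x_n)=a_0x_1a_1\cdots x_na_n
\end{equation}
for some nullary multicells $a_k$ with output $m$.

Now $\mu$ factors through the universal multicell $c\colon(m,m)\to m\otimes m$, and $\mu(\kappa,-)=\mu(-,\kappa)=1_m$. So $m\otimes m=m$, neither input of $c$ can pass through $e$, and $c$ has the form \eqref{eq:word}. The multicell $(x,y)\mapsto(\kappa\tau x)y$ equals $wc$ for some $w\colon m\to m$. Putting $x=\kappa$ gives $1_m$, so $w$ does not factor through $e$, and it too has the form \eqref{eq:word}. Putting $y=\kappa$, we obtain $\kappa\tau x=axb$ for some nullary $a$ and $b$. Then $x=\kappa$ gives $ab=\kappa$, whence
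$$x=abxab=\kappa\tau(bxa).$$
So $1_m$ factors through $e$ after all.

\emph{Step 3: there is no morphism $\tau\colon m\to e$.}
Suppose that there is. Lax functors out of $IJ$ classify commutative squares of 2-cells between monads. By Lemma~\ref{lem:cells}, $IJ$ is a monoidal category whose only objects are the vertices $m_{00},m_{01},m_{10},m_{11}$ of the universal square. Each edge of this square is a lax functor $J\to IJ$. There are squares in $J$, with each edge $\lambda$ or an identity, classified by $\Phi_1,\Phi_2,\Phi_3\colon IJ\to J$ which send the four vertices to
$$(e,e,m,m),\qquad(e,m,e,m),\qquad(e,e,e,m)$$
respectively.

The unit of the monoid $m_{00}$ factors through the unit object of $IJ$, and $\Phi_1$ and $\Phi_2$ send it to an isomorphism $e\to e$. By Step 2 they both send the unit object to $e$. So the unit object is $m_{00}$.

Put $X=m_{01}\otimes m_{10}$. Applying $\tau$ on the two edges out of $m_{00}$, and multiplying, gives a multicell $(m_{01},m_{10})\to m_{00}$. It factors through $X$, and $\Phi_3$ sends it to the multiplication of $i_0$, which is invertible. By Step 2, $X\ne m_{11}$. The remaining cases are symmetric under exchanging $\Phi_1$ and $\Phi_2$, so suppose that $X$ is $m_{00}$ or $m_{01}$. Then $\Phi_1X=e$.

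Applying $\kappa$ on the two edges into $m_{11}$, and multiplying, gives a multicell $(m_{01},m_{10})\to m_{11}$. This also factors through $X$, and $\Phi_1$ sends it to the unitor $e\otimes m\to m$. So $m$ splits an idempotent $p$ on $e$. Its images $p_{01}$ and $p_{10}$ along the edges out of $m_{00}$ are idempotents on the unit, split by $m_{01}$ and $m_{10}$. Thus $X$ splits $p_{01}p_{10}$, and this idempotent is therefore $1$ or $p_{01}$. In either case $p_{01}p_{10}=p_{01}$. Applying $\Phi_1$ gives $p=1$, contrary to Step 1.

\emph{Conclusion.}
Both $e$ and $m$ receive nullary multicells. So by Step 3 there is no multicell with an input $m$ and output $e$. Hence $e\mapsto0$, $m\mapsto1$ is a lax functor $J\to\Sigma\two$. It classifies a 2-cell $0\To1$, and Proposition~\ref{prop:omega} applies.
\done

\begin{corollary}
Every autoequivalence of $\Bone$ extends uniquely to a 2-functor $\Btwo\to\Btwo$, and this is a 2-equivalence.
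\end{corollary}

\proof
Transporting $\Btwo$ along the autoequivalence gives $\Btwo$ or $\Btwo^{\co}$. Each connected component of $\Btwo(1,B)$ has an initial object, namely an identity monad. This property is preserved by the transport, and it fails in $\Btwo^{\co}$, as one sees from $B=\Sigma(\mathbb N,\max)$. Uniqueness is Lemma~\ref{lem:compare}(a).
\done

\section{The five closed enrichments}

With path objects as well as cylinders, we can remove the hypothesis about monads.

\begin{theorem}\label{thm:five}
The category $\Bone$ has exactly five closed enrichments: $\Btwo$, $\Btwo^{\co}$, the enrichment by invertible icons, the discrete enrichment, and the chaotic enrichment.
\end{theorem}

\proof
These are closed by Proposition~\ref{prop:closed}. They are distinguished by their 2-cells between the monads of $\Sigma\two$ and of $\Sigma\Iso$. Let $\K$ be closed and not chaotic. The 2-cell $ds\To1$ and Lemma~\ref{lem:cells} show that $PB$ has the same objects as $B$.

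\emph{Step 1: an enrichment of $\Cat$.}
Lax functors $SX\to SY$ which are the identity on objects are the same as functors $X\to Y$. The $\K$-2-cells between them give an enrichment $\LL$ of $\Cat$.

The bicategory $PSY$ has no 1-cell $1\to0$. Its full sub-bicategory on either object is terminal, since exactly one lax functor $IA\to SY$ takes all objects to a given one. So $PSY\cong SP'Y$ for some category $P'Y$, which is then a path object in $\LL$.

The $\LL$-2-cells with domain $X$ and codomain $Y$ are the identity-on-objects lax functors $ISX\to SY$. These are represented by the category whose objects are the 1-cells $0\to1$ of $ISX$, with a generating arrow for each multicell having such an output, and with relations for composites and identities. So $\LL$ is closed, and is one of the six in Theorem~\ref{thm:words}.

\emph{Step 2: two of the six cannot occur.}
Suppose that $\LL$ is chaotic. Let $Y$ be discrete on $y_0,y_1$, and take a 2-cell between the corresponding lax functors $[1]\to SY$. In $I[2]$ the composite of $f_0$ and $g_1$ is $(gf)_j$ for some $j$. Restrict the 2-cell along the surjection $[2]\to[1]$ which collapses $g$. Its classifying map sends the multicell $(f_0,g_1)\to(gf)_j$ to a morphism $y_0\to y_j$. Collapsing $f$ instead gives a morphism $y_1\to y_j$. This is impossible.

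Suppose that $\LL$ has one 2-cell for each pair of functors agreeing on objects. Then $u_0=u_1$ in $I[1]$, for otherwise a lax functor $I[1]\to S\Iso$ would separate them. Hence $h_0=h_1$ for all 1-cells $h$ of all bicategories. Let $Y$ consist of two parallel arrows $\theta_0\ne\theta_1$, and take a 2-cell between the corresponding lax functors $S\two\to SY$. Restrict it along the lax functor $[2]\to S\two$ which sends $g$ to an identity, and $f$ and $gf$ to the objects $0$ and $1$ of $\two$. Let $H\colon I[2]\to SY$ classify the result.

The image under $i_k$ of the multicell $(f,g)\to gf$ is the universal multicell $c$, followed by an endomorphism of $gf$. Since $Y$ has no non-identity endomorphisms, $\theta_0=Hc=\theta_1$. This too is impossible.

After reversing 2-cells if necessary, $P'Y$ is therefore the full subcategory of $Y^{\two}$ on the identities, on the isomorphisms, or on all arrows.

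\emph{Step 3: the homs of $PB$.}
Call $B$ \emph{reduced} if every 2-cell into an identity 1-cell is an identity. For such a $B$, exactly one lax functor $J\to B$ sends all 1-cells to $1_x$.

The identity 1-cell of $PB$ at $x$ has a 2-cell to $d1_x$, so $s$ and $t$ both send it to $1_x$. The identity monad on $x$ in $PB$ therefore classifies the identity 2-cell of the identity monad on $x$ in $B$. It follows that functors $X\to PB(x,y)$ correspond to lax functors $ISX\to B$ which send $0,1$ to $x,y$ and all endo-1-cells to identities. These factor uniquely through $SB(x,y)\to B$. Thus, for reduced $B$,
\begin{equation}\label{eq:homs}
PB(x,y)\cong P'B(x,y),
\end{equation}
compatibly with $s$, $t$ and $d$.

\emph{Step 4: $\K\le\Btwo$.}
For reduced $B$, a 2-cell $\alpha$ classified by $A\to PB$ now gives natural transformations $\hat\alpha$ between the functors on hom-categories. This respects identities and whiskering at the domain. If $H$ is a lax functor between reduced bicategories, then $PH$ acts on the categories \eqref{eq:homs} compatibly with $s,t,d$. By Lemma~\ref{lem:rigid} it acts as $P'H$, and so $\widehat{H\alpha}=H\hat\alpha$.

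For general $B$, form $B^+$ by adjoining a new identity 1-cell at each object. Multicells into an old 1-cell are computed in $B$, reading new identities as old ones. There is one multicell into a new identity from each string consisting of copies of it, and there are no others. Then $B^+$ is a reduced bicategory, and the inclusion $n\colon B\to B^+$ is a locally fully faithful lax functor with a retraction $q$. Define $\hat\alpha$ by $n\hat\alpha=\widehat{n\alpha}$. Since $nH\alpha=(nHq)(n\alpha)$, this respects all whiskering. So Lemma~\ref{lem:free} gives $\K\le\Btwo$, and the components of the resulting icons are objects of the categories $P'B(x,y)$.

\emph{Step 5: the three cases.}
If $P'Y$ consists of identities, then $\K$ maps to the discrete enrichment, and so equals it.

If $P'Y$ consists of isomorphisms, then $\K$ maps to the invertible icons. Take $B=(\Sigma\Iso)^+$. By \eqref{eq:homs}, the isomorphism $0\cong1$ is a 1-cell of $PB$ isomorphic to the monad $d0$, and so it carries a monad structure. Whiskering by $q$ gives a 2-cell $0\To1$ between the monads of $\Sigma\Iso$. By Lemma~\ref{lem:compare}, $\K$ is the enrichment by invertible icons.

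If $P'Y=Y^{\two}$, take $B=\Sigma\two$, which is reduced. The hom-category of $PB$ is the poset $\two^{\two}$; let $w$ be its middle element $0<1$. The $\LL$-2-cell between the two objects of $\two$ gives a lax functor $[1]\to PB$ which sends $u$ to $w$ and identities to $d0$. Restrict the corresponding 2-cell along the two surjections $[2]\to[1]$, pair the results, and whisker by $\max\colon\Sigma\two\times\Sigma\two\to\Sigma\two$. This gives a lax functor $[2]\to PB$ sending $f$, $g$ and $gf$ to $w$. So $w\cdot w\le w$, and $w$ is a monad. It classifies a 2-cell $0\To1$, and $\K=\Btwo$ by Proposition~\ref{prop:omega}.
\done

\section{Alternative hypotheses}\label{sect:alt}

\subsection{Path objects alone}

Put a unique 2-cell $F\To G$ whenever there is a 1-cell $Fa\to Ga$ for every object $a$. This enrichment of $\Bone$ has path objects: take the full sub-bicategory of $B\times B$ on the pairs $(x,y)$ with $B(x,y)$ non-empty. It has a non-invertible 2-cell between the two monads of $[1]$. So cylinders cannot be replaced by path objects in Theorem~\ref{thm:unique}, or omitted from Theorem~\ref{thm:five}.

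\subsection{Cylinders alone}

Call a 1-cell $a\to b$ \emph{reversible} if there exists a 1-cell $b\to a$. Lax functors preserve reversibility, and the factors of a reversible composite are reversible. Let $\K$ consist of the icons whose components at reversible 1-cells are identities.

Let $IA$ be the locally full sub-bicategory of $A\times\Sigma\two$ on all the $(h,0)$, and on the $(h,1)$ with $h$ not reversible. Let $i_1h$ be $(h,1)$ when this is available, and $(h,0)$ otherwise. The argument of Proposition~\ref{prop:closed} shows that lax functors $IA\to B$ classify the 2-cells of $\K$. Applying this with $B^{\two}$ for $B$ shows that $IA$ is a cylinder.

This $\K$ has a non-invertible 2-cell between lax functors $[1]\to S\two$, but only identities between monads. So the words ``between two monads'' cannot be omitted from Theorem~\ref{thm:unique}, and path objects cannot be omitted from Theorem~\ref{thm:five}.

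\subsection{Oplax natural transformations}

The difficulty of whiskering transformations by lax functors is discussed in \cite[\S3]{icons} and \cite{Shulman}. Outside the icons it cannot be overcome by any rule at all, even if the interchange law is given up.

\begin{proposition}
Suppose that $\Bone$ underlies a sesquicategory whose 2-cells $F\To G$ are some of the oplax natural transformations from $F$ to $G$. Suppose that identity 2-cells have identity components, and that $(H\alpha)_a=H(\alpha_a)$ whenever $H$ is a normal homomorphism. Then every 2-cell has identity components.
\end{proposition}

\proof
Let $n_B\colon B\to B^\dagger$ be the embedding and $q\colon B^\dagger\to B$ its normal retraction. The map $!\colon B\to1$ induces a 2-functor $!^\dagger\colon B^\dagger\to1^\dagger$, which preserves lengths of strings and satisfies $!^\dagger n_B=n_1!$. For a 2-cell $\alpha$ with codomain $B$, the 2-cell $!\alpha$ is an identity, since there is only one oplax natural transformation into $1$. So $!^\dagger n_B\alpha$ is an identity, and the components of $n_B\alpha$ are empty strings. The components of $\alpha=qn_B\alpha$ are therefore identities.
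\done

\end{document}
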